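\documentclass[12pt]{article}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{{\sf id}}
\newcommand{\CQ}{\widehat{\C Q}}
\newcommand{\Cxy}{\C\langle\!\langle x,y\rangle\!\rangle}
\newcommand{\vin}{{\sf in}}
\newcommand{\vout}{{\sf out}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}

\begin{document}

\title{On the convergence of right equivalences between quiver potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Artin's approximation theorem, two holomorphic function germs that differ by a formal change of coordinates also differ by a convergent one. Hua and Keller's work gives the same conclusion for Jacobi-finite analytic potentials on a quiver. We show that it fails for general potentials. There are polynomial counterexamples on every quiver containing an oriented cycle with a chord. They come from an embedding of the conjugacy problem for germs of diffeomorphisms of $(\C,0)$ into the classification of potentials.

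We also show that no computable growth condition can replace convergence. We construct two polynomial potentials with integer coefficients that are right equivalent, although no equivalence between them has coefficients bounded by a computable function.
\end{abstract}

\section{Introduction}

Let $Q$ be a finite quiver and let $\CQ$ be its completed path algebra. A potential on $Q$ is a formal linear combination $W=\sum_w W_w\, w$ of oriented cycles, considered up to rotation. Two potentials are \emph{right equivalent} if an automorphism of $\CQ$ takes one to the other \cite{DWZ}. We are interested in potentials that are
\begin{quote}
($\dagger$) \emph{analytic}: there is a constant $C$ with $|W_w|\leq C^{|w|}$ for all $w$, where $|w|$ is the length of $w$.
\end{quote}
An automorphism is called analytic if the images of the arrows satisfy an estimate of the same kind.

Both notions come from Donaldson--Thomas theory. A collection of simple objects in a three-dimensional Calabi--Yau category determines a quiver and, through a cyclic minimal model, a potential up to right equivalence \cite[Section 8.1]{KS}. Condition ($\dagger$) ensures that the trace of $W$ is a holomorphic function near the origin of every space of representations. Toda \cite{Tod} proved that one can arrange ($\dagger$) for sheaves on projective Calabi--Yau threefolds, and used this to describe their moduli stacks as analytic critical loci.

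Hua and Keller \cite{HK} developed the differential calculus of analytic potentials, including the inverse function theorem and Moser's trick. They proved that an analytic potential with finite dimensional Jacobi algebra is finitely determined under analytic automorphisms. By truncating a formal equivalence, one obtains a positive answer, for these potentials, to the following question.
\begin{quote}
\emph{If two analytic potentials are right equivalent, is there an analytic right equivalence between them?}
\end{quote}
In other words, one asks whether the analytic structure is determined by the category. For functions of commuting variables the answer is yes, with no assumption on the singularity, by Artin's theorem \cite{Art}. To our knowledge, the question for general potentials has been open.

In this paper we answer it in the negative. Note that the obstruction cannot be found by classifying the trace functions one dimension vector at a time, since Artin's theorem applies to each of them.

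\subsection{Main results}

Consider the following polynomials in two non-commuting variables:
\begin{equation}\label{eq:pair}
W_1=(yx-xy-xyx)^2,\qquad W_2=(yx-xy-x^2y-x^3y)^2.
\end{equation}
A \emph{chord} of a simple oriented cycle is an arrow that does not belong to the cycle and has both endpoints on it. The two endpoints may coincide. For example, a second loop at a vertex is a chord of the first.

\begin{thm}\label{thm:main}
The potentials $W_1$ and $W_2$ on the two-loop quiver are right equivalent, but not analytically right equivalent. More generally, there is such a pair of polynomial potentials with integer coefficients on every quiver that contains a simple oriented cycle with a chord.
\end{thm}

We deduce this from a classification result. By a \emph{formal diffeomorphism} we mean a series $f\in x\C[[x]]$ with $f'(0)\neq0$. We attach to it the potential
\[ W_f:=\big(yx-f(x)y\big)^2 .\]
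We denote the Jacobian ideal of a potential $W$ by $J(W)$.

\begin{thm}\label{thm:dynamics}
Let $f$ and $g$ be formal diffeomorphisms different from the identity. The following are equivalent.
\begin{enumerate}
\item $g$ is conjugate to $f$ or to $f^{-1}$.
\item $W_f$ and $W_g$ are right equivalent.
\item Some automorphism of $\Cxy$ takes $J(W_f)$ to $J(W_g)$.
\end{enumerate}
If $f$ and $g$ converge, the three statements remain equivalent when the conjugacy is required to converge and the automorphisms are required to be analytic.
\end{thm}

Thus the \'Ecalle--Voronin invariants \cite{Eca,Vor} of parabolic germs become invariants of analytic potentials. In particular, one right equivalence class can contain uncountably many analytic classes.

In view of Theorem~\ref{thm:main}, one may try to replace ($\dagger$) by a weaker estimate, for instance a Gevrey estimate $C^{|w|}(|w|!)^k$. Our last theorem rules this out. Call an automorphism $\varphi$ \emph{computably bounded} if there is a computable function $\beta:\N\to\N$ such that $|\varphi(a)_w|\leq\beta(|w|)$ for all arrows $a$ and paths $w$.

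\begin{thm}\label{thm:growth}
There are a finite quiver without loops or $2$-cycles and two potentials on it, each an integer combination of cycles of length at most $6$, with the following property. The two potentials are right equivalent, and no right equivalence between them is computably bounded.
\end{thm}

We do not claim that these potentials arise from projective threefolds. We also do not determine all the quivers for which the question has a positive answer, see Subsection~\ref{sec:rest}.

\subsection{Strategy of the proof}

The part of $\Cxy$ that is linear in $y$ is a power series ring in two commuting variables $s$ and $t$, which record left and right multiplication by $x$. In this ring, $J(W_f)$ cuts out the union of the graphs of $f$ and $f^{-1}$. An automorphism that preserves the ideal generated by $y$ acts on $s$ and $t$ by \emph{the same} diffeomorphism, and so it conjugates $f$. Artin's theorem does not apply to such a constraint. The remaining automorphisms exchange the roles of $x$ and $y$, and we show that they occur only when both germs are linearizable. Theorem~\ref{thm:main} then follows from a classical fact on the iteration of polynomials.

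For Theorem~\ref{thm:growth} we start with a quiver with relations and add one arrow for each relation, as in the description of Calabi--Yau completions in \cite{Kel}. We show that a right equivalence between two suitable potentials produces an expansion of a given path in terms of the relations, with control on the coefficients. We then encode a Turing machine in the relations, following Post \cite{Pos}. We use two copies of the machine, identified at the halting state. Each step multiplies by $2$ in the first copy and by $1$ in the second. A halting computation with $T$ steps then forces a coefficient of size about $2^T$ in a degree that depends only on the length of the input.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the definitions and the estimates that we need. Theorems~\ref{thm:dynamics} and~\ref{thm:main} are proved in Section~\ref{sec:dyn}, and Theorem~\ref{thm:growth} in Section~\ref{sec:machine}. These two sections are independent of each other. Section~\ref{sec:app} gives applications to moduli of potentials and to cyclic $A_\infty$-algebras.

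\subsection{Conventions and Notations}

We work over $\C$, and all quivers are finite. Paths are composed from left to right. We write $b_w$ for the coefficient of the path $w$ in $b\in\CQ$, and $\m$ for the ideal generated by the arrows. Ideals, including powers of ideals, are always closed in the $\m$-adic topology. Homomorphisms and derivations are continuous. Automorphisms fix the trivial paths and derivations vanish on them.

\section{Potentials and growth conditions}\label{sec:prelim}

\subsection{Right equivalence}

An automorphism of $\CQ$ sends each arrow $a$ to an element of $\m$ with the same endpoints as $a$. Conversely, such a substitution is an automorphism if and only if its linear part is invertible \cite[Proposition 2.4]{DWZ}.

Given two series of oriented cycles, we write $W\equiv W'$ if, for every cycle, the sum of the coefficients of its distinct rotations is the same in $W$ and in $W'$. Substitutions and derivations respect this relation.

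\begin{defn}
A right equivalence from $W$ to $W'$ is an automorphism $\varphi$ with $\varphi(W)\equiv W'$. The cyclic derivative of a cycle $w$ with respect to an arrow $a$ is $\partial_aw=\sum_{w=pap'}p'p$. The Jacobian ideal $J(W)$ is the ideal generated by all the $\partial_aW$.
\end{defn}

A right equivalence from $W$ to $W'$ takes $J(W)$ onto $J(W')$ \cite[Proposition 3.7]{DWZ}.

\subsection{Majorants}

For $b\in\CQ$ put $\|b\|=\sum_w|b_w|\,t^{|w|}\in\mathbb{R}_{\geq0}[[t]]$. We write $\ll$ for coefficientwise inequality. We have $\|bb'\|\ll\|b\|\,\|b'\|$. Hence, if $M$ has no constant term and $\|\varphi(a)\|\ll M$ for every arrow $a$, then
\begin{equation}\label{eq:major}
\|\varphi(b)\|\ll\|b\|\circ M\qquad\text{for all } b\in\CQ .
\end{equation}

We call $b$ analytic if $\|b\|$ is majorized by a convergent series in $\N[[t]]$. We call it computably bounded if $\|b\|$ is majorized by a series in $\N[[t]]$ whose sequence of coefficients is computable. The number of paths of length $n$ grows at most exponentially, so this agrees with the terminology of the introduction. The analytic case of the next lemma is the inverse function theorem of \cite{HK}.

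\begin{lem}\label{lem:group}
The analytic automorphisms form a group, which preserves the set of analytic elements. The same holds with ``computably bounded'' in place of ``analytic''.
\end{lem}

\begin{proof}
By Equation~\eqref{eq:major}, we only have to treat inverses. Let $\psi=\varphi^{-1}$ and write $\varphi(a)=\sum_{a'}L_{aa'}a'+N_a$ with $N_a\in\m^2$. Applying $\psi$ and inverting $L$ gives
\[\psi(a')=\sum_a(L^{-1})_{a'a}\big(a-\psi(N_a)\big).\]
Choose an integer $K\geq\max_{a'}\sum_a|(L^{-1})_{a'a}|$ and a common majorant $N\in t^2\N[[t]]$ of the $\|N_a\|$. Let $P\in t\N[[t]]$ be the unique solution of $P=K(t+N\circ P)$. Induction on the length shows that $\|\psi(a)\|\ll P$ for all arrows $a$. If $N$ converges then so does $P$, by the implicit function theorem. If $N$ is computable then so is $P$, since the equation determines its coefficients recursively.
\end{proof}

\section{Potentials from one-dimensional dynamics}\label{sec:dyn}

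In this section $Q$ is the quiver with two loops $x$ and $y$, until the last subsection. For $U=\sum U_{ij}s^it^j\in\C[[s,t]]$ we put
\[U*y:=\sum U_{ij}\,x^iyx^j .\]
This element is analytic if and only if $U$ converges. The map $U\mapsto U*y$ identifies $\C[[s,t]]$ with $(y)/(y)^2$. In this notation
\[W_f=\rho_f^2,\qquad\text{where}\quad \rho_f:=(t-f(s))*y .\]

\subsection{From conjugacies to right equivalences}

\begin{prop}\label{prop:forward}
Assume that $g$ is conjugate to $f$ or to $f^{-1}$. Then there is a right equivalence from $W_f$ to $W_g$ of the form
\begin{equation}\label{eq:triangular}
x\mapsto h(x),\qquad y\mapsto U*y,
\end{equation}
where $h$ is a formal diffeomorphism and $U$ is a unit of $\C[[s,t]]$. It can be chosen analytic if $f$, $g$ and the conjugacy converge.
\end{prop}

\begin{proof}
The substitution \eqref{eq:triangular} takes $V*y$ to $\big(V(h(s),h(t))\,U\big)*y$. In particular, such substitutions form a group.

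Suppose first that $h\circ g=f\circ h$. Then
\[h(t)-f(h(s))=h(t)-h(g(s))=(t-g(s))\,V(s,t),\]
where $V(0,0)=h'(0)\neq0$. With $U=V^{-1}$, the substitution \eqref{eq:triangular} takes $\rho_f$ to $\rho_g$.

It remains to compare $f$ with $f^{-1}$. Put $\rho'=xy-yf(x)=(s-f(t))*y$. Expanding, we find
\[\rho_f^2\;\equiv\; xyxy-2xf(x)y^2+f(x)yf(x)y\;\equiv\;(\rho')^2 .\]
We have $s-f(t)=(t-f^{-1}(s))\,V'(s,t)$ for a unit $V'$. Hence $y\mapsto (V')^{-1}*y$ takes $\rho'$ to $\rho_{f^{-1}}$.

If $f$, $g$ and $h$ converge, then so do $V$ and $V'$.
\end{proof}

\subsection{From Jacobian ideals to conjugacies}

\begin{defn}
A potential has \emph{type $f$} if it equals $cW_f+V$, where $c\in\C^*$ and every word in $V$ contains $y$ at least three times. We put $F_f:=(t-f(s))(s-f(t))$.
\end{defn}

\begin{lem}\label{lem:type}
If $W$ has type $f$, then $J(W)\subset(y)$, and the image of $J(W)$ in $(y)/(y)^2=\C[[s,t]]$ is the ideal generated by $F_f$.
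\end{lem}

\begin{proof}
For $\rho=U*y$ we have $\partial_y(\rho^2)=2\sum U_{ij}x^j\rho x^i=2\big(U(t,s)U(s,t)\big)*y$. Thus $\partial_yW_f=2F_f*y$. The elements $\partial_xW_f$, $\partial_xV$ and $\partial_yV$ lie in $(y)^2$. The claim follows, since ideals of $\C[[s,t]]$ are closed.
\end{proof}

\begin{lem}\label{lem:extract}
Let $W$ and $W'$ have types $f$ and $g$. Let $\varphi$ be an automorphism with $\varphi(J(W))=J(W')$ and $\varphi(y)\in(y)$. Then $h:=\varphi(x)|_{y=0}$ is a formal diffeomorphism, and $h\circ g\circ h^{-1}$ equals $f$ or $f^{-1}$.
\end{lem}

\begin{proof}
Write $\varphi(y)=U*y$ modulo $(y)^2$. The linear part of $\varphi$ is triangular, with determinant $h'(0)U(0,0)$. So $h$ is a formal diffeomorphism and $U$ is a unit. The map induced by $\varphi$ on $(y)/(y)^2$ is $V\mapsto V(h(s),h(t))\,U$.

By Lemma~\ref{lem:type}, $F_f(h(s),h(t))$ is therefore divisible by $F_g$. Setting $t=g(s)$ we obtain
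\[\big(h(g(s))-f(h(s))\big)\cdot\big(h(s)-f(h(g(s)))\big)=0\]
in $\C[[s]]$. One of the two factors must vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
We treat the formal and the analytic statements together. Proposition~\ref{prop:forward} shows that (1) implies (2). We have already recalled that (2) implies (3).

Assume that $\varphi(J(W_f))=J(W_g)$. Put $X=\varphi(x)|_{y=0}$ and $Y=\varphi(y)|_{y=0}$. These lie in $x\C[[x]]$, and they converge if $\varphi$ is analytic. Since $\varphi(F_f*y)\in J(W_g)\subset(y)$, we have
\[(X-f(X))^2\,Y=0 .\]
As $f\neq\id$, this forces $Y=0$ or $X=0$. If $Y=0$, then Lemma~\ref{lem:extract} gives (1).

Suppose that $X=0$. Let $\iota$ be the automorphism that exchanges $x$ and $y$, and let $\lambda=f'(0)$. The potential $\iota(W_f)$ equals $(xy-\lambda yx)^2$ plus words containing $y$ at least three times. So it has type $\lambda^{-1}x$. The automorphism $\varphi\circ\iota$ takes $J(\iota(W_f))$ to $J(W_g)$, and it takes $y$ to $\varphi(x)\in(y)$. By Lemma~\ref{lem:extract}, the series $Y$ conjugates $g$ to $\lambda x$ or to $\lambda^{-1}x$.

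We now apply the same alternative to $\varphi^{-1}$, which is analytic if $\varphi$ is, by Lemma~\ref{lem:group}. Either (1) follows directly, or $f$ is conjugate to a linear map. In the second case that map is $\lambda x$, and so $g$ is again conjugate to $f$ or to $f^{-1}$.
\end{proof}

\subsection{The polynomial examples}

The following lemma is classical. Its second assertion is a simple instance of the results of Szekeres \cite{Sze} and Baker \cite{Bak} on fractional iteration. We include a proof.

\begin{lem}\label{lem:parabolic}
The germs $f=x+x^2+x^3$ and $g=x/(1-x)$ are formally conjugate. No convergent series conjugates $f$ to $g$ or to $g^{-1}$.
\end{lem}

\begin{proof}
Let $f_1=x+x^2+\cdots$ be any series, and let $h=x+cx^k$ with $k\geq3$. Then
\[h\circ f_1\circ h^{-1}=f_1+c(k-2)x^{k+1}+O(x^{k+2}).\]
So the coefficients of $x^4,x^5,\ldots$ can be adjusted one at a time. Since $f=g$ modulo $x^4$, the two germs are formally conjugate.

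The map $x\mapsto-x$ conjugates $g$ to $g^{-1}$. It is therefore enough to exclude a convergent diffeomorphism $h$ with $h\circ g=f\circ h$. Given such an $h$, the function $H(w)=h(-1/w)$ is holomorphic for large $|w|$, tends to $0$ at infinity and satisfies
\[H(w+1)=f(H(w)).\]
For $R$ large, the function $f^{\circ n}(H(w-n))$ is holomorphic on the half-plane $\operatorname{Re}w<n-R$, because $f$ is a polynomial. By the functional equation, these functions glue to an entire function. It agrees with $H$ on a half-plane, and hence on $\{|w|>R\}$. Liouville's theorem gives $H=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:pair}
There is a right equivalence from $W_1$ to $W_2$ of the form \eqref{eq:triangular}. No analytic automorphism takes $J(W_1)$ to $J(W_2)$.
\end{prop}

\begin{proof}
Let $f$ and $g$ be as in Lemma~\ref{lem:parabolic}. Then $W_2=W_f$. Moreover,
\[yx-xy-xyx=\big((t-g(s))(1-s)\big)*y,\]
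so the analytic automorphism $y\mapsto(1-x)y$ takes $W_g$ to $W_1$. Now apply Lemma~\ref{lem:parabolic}, Proposition~\ref{prop:forward} and Theorem~\ref{thm:dynamics}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Proposition~\ref{prop:pair}.

Let $Q'\subset Q$ consist of a simple oriented cycle and a chord $b$. Let $v$ be the initial vertex of $b$, and let $x$ be the cycle, based at $v$. Write $x=AP$, where $A$ is a nontrivial path with the same endpoints as $b$, and put $y=bP$. Every cycle of $Q'$ passes through $v$, and the paths in $Q'$ from $v$ to $v$ are the words in $x$ and $y$. So we may regard $W_1$ and $W_2$ as potentials on $Q$.

Let $a$ be the first arrow of $A$. It occurs once in $x$ and does not occur in $y$. The substitution
\[a\mapsto \frac{h(x)}{x}\,a,\qquad b\mapsto\sum U_{ij}\,x^i\,b\,(PA)^j,\]
which fixes all other arrows, is an automorphism of $\CQ$. It acts on $x$ and $y$ by \eqref{eq:triangular}. Hence $W_1$ and $W_2$ are right equivalent on $Q$.

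Suppose that $\varphi$ is an analytic right equivalence from $W_1$ to $W_2$ on $Q$. Apply $\varphi$ and then set the arrows outside $Q'$ to zero. This defines an endomorphism $\theta$ of $\Cxy$ such that $\theta(x)$ and $\theta(y)$ are analytic and have no constant term, and $\theta(W_1)\equiv W_2$. Let $L$ be the linear part of $\theta$. Both potentials have lowest order term $(yx-xy)^2\not\equiv0$, and $L$ multiplies this term by $(\det L)^2$. Thus $\det L\neq0$. So $\theta$ is an analytic automorphism, which contradicts Proposition~\ref{prop:pair}.
\end{proof}

\section{Divergence beyond every computable rate}\label{sec:machine}

In this section we prove Theorem~\ref{thm:growth}. The first subsection reduces it to a linear problem, and the other two solve that problem.

\subsection{From relations to potentials}\label{sec:relations}

Let $Q^0$ be a quiver with two distinct vertices $\vin$ and $\vout$, such that no arrow ends at $\vin$ and no arrow starts at $\vout$. Let $r_1,\ldots,r_n$ be \emph{relations}, that is, finite linear combinations of parallel paths of length at least $2$. We assume that no $r_j$ goes from $\vin$ to $\vout$. Finally, let $G$ be a path from $\vin$ to $\vout$.

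\begin{defn}
An \emph{instance} of $r_j$ is a triple $(p,j,p')$, where $p$ is a path from $\vin$ to the start of $r_j$ and $p'$ is a path from the end of $r_j$ to $\vout$. Its \emph{value} is $p\,r_j\,p'$ and its \emph{length} is $|p|+|p'|$. An \emph{expansion} of an element $b$ is a complex valued function $\kappa$ on the set of instances such that
\[b=\sum\kappa(p,j,p')\;p\,r_j\,p' .\]
\end{defn}

The sum converges $\m$-adically for every $\kappa$, since there are finitely many instances of each length.

Let $Q$ be obtained from $Q^0$ by adding an arrow $z_j$ from the end of $r_j$ to its start, for each $j$, and an arrow $u:\vout\to\vin$. We consider the potentials
\begin{equation}\label{eq:WW}
W=\sum_j r_jz_j,\qquad W'=W+Gu .
\end{equation}

\begin{prop}\label{prop:reduction}
\begin{enumerate}
\item If $G$ has an expansion, then $W$ and $W'$ are right equivalent.
\item Assume that there is a computably bounded right equivalence between $W$ and $W'$. Then $G$ has an expansion $\kappa$ with $|\kappa(p,j,p')|\leq\beta(|p|+|p'|)$ for some computable $\beta:\N\to\N$.
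\end{enumerate}
\end{prop}

\begin{proof}
For the first claim, consider the substitution
\[z_j\mapsto z_j+\sum_{p,p'}\kappa(p,j,p')\,p'up,\]
which fixes the other arrows. The paths $p$ and $p'$ are never both trivial, so its linear part is the identity. It takes $W$ to $W+\sum\kappa(p,j,p')\,r_jp'up\equiv W'$.

For the second claim, by Lemma~\ref{lem:group} we may assume that $\varphi(W)\equiv W'$, with $\varphi$ and $\varphi^{-1}$ computably bounded. Add one more arrow $u':\vout\to\vin$, and extend $\varphi$ by $\varphi(u')=u'$. Let $E$ be the derivation that sends $u$ to $u'$ and kills the other arrows. Put $D=\varphi\circ E\circ\varphi^{-1}$. Since $W$ does not involve $u$, we have
\[D(W')\equiv\varphi(E(W))=0 .\]
For an arrow $a$ of $Q$, every path in $D(a)$ contains $u'$ exactly once. Moreover $D(a)$ is computably bounded, by Lemma~\ref{lem:group} and the estimate $\|E(b)\|\ll t\frac{d}{dt}\|b\|$.

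Let $\pi$ be the homomorphism that sets $u$ and all the $z_j$ to zero. We can write
\[\pi D(z_j)=\sum_{p,p'}d(p,j,p')\,p'u'p,\qquad \pi D(u)=d_0\,u'.\]
For the second formula we used that $Q^0$ has no nontrivial path starting at $\vout$ or ending at $\vin$. The number $d_0$ is the coefficient of $u$ in $\varphi^{-1}(u)$. It is nonzero, because $u$ is the only arrow of $Q$ from $\vout$ to $\vin$.

The terms $D(r_j)z_j$ and $D(G)u$ of $D(W')$ are killed by $\pi$. Therefore
\[0\equiv\pi D(W')=\sum_j r_j\,\pi D(z_j)+G\,\pi D(u)\equiv\Big(\sum d(p,j,p')\,p\,r_j\,p'+d_0\,G\Big)u' .\]
If $w$ and $\tilde w$ are distinct paths in $Q^0$, the cycles $wu'$ and $\tilde wu'$ are not rotations of each other. Hence the expression in parentheses vanishes, and $\kappa=-d/d_0$ is the required expansion.
\end{proof}

\subsection{Relations from a Turing machine}

We fix a deterministic one-tape Turing machine. Its tape alphabet $\Gamma$ contains the symbols $\lend$, $1$, $\#$ and the blank $\square$. Its set of states $S$ contains an initial state $q_0$ and a halting state $q_h$. Its transition function is
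\[\delta:(S\setminus\{q_h\})\times\Gamma\to S\times\Gamma\times\{{\sf L},{\sf R}\}.\]

A \emph{configuration} is a finite word in $\Gamma\sqcup(S\times\Gamma)$ with exactly one letter in $S\times\Gamma$. That letter records the state, the position of the head and the scanned symbol. We use the sign $\rend$ to indicate the right end of a word. The machine acts by the following \emph{moves}, in which $d$ runs over $\Gamma$:
\begin{equation}\label{eq:moves}
\begin{aligned}
(q,c)\,d&\to c'\,(q',d), & (q,c)\,\rend&\to c'\,(q',\square)\,\rend &&\text{if }\delta(q,c)=(q',c',{\sf R}),\\
d\,(q,c)&\to(q',d)\,c' &&&&\text{if }\delta(q,c)=(q',c',{\sf L}).
\end{aligned}
\end{equation}
Thus a configuration $w$ has at most one successor $w^+$, and $w^+$ is never shorter than $w$.

Put $\sigma=(q_0,\#)$ and $w_k=\lend\,1^k\sigma$ for $k\geq0$. We choose the machine so that:
\begin{itemize}
\item[(M1)] It writes $\#$ if and only if it reads $\#$.
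\item[(M2)] When started on $w_k$, it never tries to move off the left end.
\item[(M3)] The set of $k$ such that it halts on $w_k$ is not computable.
\end{itemize}
For example, take a machine that copies its input to the right of $\#$, and then runs there a machine with undecidable halting set on a one-way tape.

We now define the quiver. Take a second copy $\overline{S\times\Gamma}$ of $S\times\Gamma$ and one further letter $\gamma$. Put
\[\mathcal{A}=\Gamma\sqcup(S\times\Gamma)\sqcup\overline{S\times\Gamma}\sqcup\{\gamma\}.\]
For a word $w$ with one letter in $S\times\Gamma$, we write $\overline w$ for the word in which that letter is replaced by its copy. The quiver $Q^0$ has vertices $\vin$, $\vout$, $*$ and the elements of $\Z/3\Z$. Its arrows are
\[\alpha:\vin\to0,\qquad c_i:i\to i+1,\qquad\eta_i:i\to *,\qquad\epsilon:*\to\vout,\]
for $c\in\mathcal{A}$ and $i\in\Z/3\Z$.

A word in $\mathcal{A}$ can be read as a path starting at any $i\in\Z/3\Z$. A final $\rend$ is read as $\eta_{i'}\epsilon$, where $i'$ is the vertex reached. We write $[w]$ for the path $\alpha\,w\,\rend$. The map $w\mapsto[w]$ is a bijection from words in $\mathcal{A}$ to paths from $\vin$ to $\vout$.

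The relations are the following expressions, each read from each of the three vertices $i\in\Z/3\Z$:
\begin{itemize}
\item[(R1)] $\ell-2\ell'$, for each move $\ell\to\ell'$ in \eqref{eq:moves};
\item[(R2)] $\overline{\ell}-\overline{\ell'}$, for each move $\ell\to\ell'$ in \eqref{eq:moves};
\item[(R3)] $(q_h,c)\,d-\overline{(q_h,c)}\,d$, for $c\in\Gamma$ and $d\in\Gamma\cup\{\rend\}$;
\item[(R4)] $\overline{\sigma}\,\rend$;
\item[(R5)] $\gamma\,\rend-1\gamma\,\rend-\sigma\,\rend$.
\end{itemize}
In (R5), $1\gamma$ is a word with two letters. Finally we take $G=[\lend\gamma]$.

Each relation goes from $i$ to $i+2$ or from $i$ to $\vout$. So we are in the situation of Subsection~\ref{sec:relations}. The arrows $z_j$ go from $i+2$ to $i=(i+2)+1$, or from $\vout$ to $i$. It follows that $Q$ has no loops and no $2$-cycles. The potentials \eqref{eq:WW} are integer combinations of cycles of length at most $6$.

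\subsection{Expansions and running times}

\begin{lem}\label{lem:exists}
The path $G$ has an expansion.
\end{lem}

\begin{proof}
The elements $[\lend1^k\gamma]-[\lend1^{k+1}\gamma]-[w_k]$ are values of instances of (R5), and their sum over $k\geq0$ is $G-\sum_k[w_k]$. So it suffices to expand each $[w_k]$ using only instances of length at least $k$.

Let $w^0=w_k,w^1,w^2,\ldots$ be the run of the machine. All these configurations have at least $k+2$ letters, so the instances below have length at least $k$. Using (R1) we obtain the finite expansions
\begin{equation}\label{eq:run}
[w^0]-2^n[w^n]=\sum_{l<n}2^l\big([w^l]-2[w^{l+1}]\big).
\end{equation}
By (M2) there are three cases.

Suppose that the run is infinite and has no repetition. Then the length of $w^n$ tends to infinity, and we let $n\to\infty$ in \eqref{eq:run}.

Suppose that $w^n=w^{n'}$ with $n<n'$. Subtracting the two cases of \eqref{eq:run} gives an expansion of $(2^{n'}-2^n)[w^n]$. Hence $[w^n]$ has an expansion, and so does $[w^0]$.

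Suppose that the machine halts at $w^T$. Then
\[[w^T]=\big([w^T]-[\overline{w^T}]\big)-\sum_{l<T}\big([\overline{w^l}]-[\overline{w^{l+1}}]\big)+[\overline{w^0}].\]
The terms on the right are values of instances of (R3), (R2) and (R4). We conclude by \eqref{eq:run}.
\end{proof}

\begin{lem}\label{lem:lower}
Assume that the machine halts on $w_k$ after $T$ steps. Then every expansion $\kappa$ of $G$ satisfies $|\kappa|\geq2^T/|\Gamma|^{k+1}$ on some instance of length $k+2$.
\end{lem}

\begin{proof}
Let $\omega$ be the halting configuration reached from $w_k$. Let $B$ be the set of all configurations whose run reaches $\omega$. For $w\in B$, let $\tau(w)$ be the number of steps that this takes. The set $B$ is finite, since its elements are no longer than $\omega$.

By (M1), the set of positions holding the tape symbol $\#$ is constant along any run. For $w_k$ this set is $\{k+2\}$, so the same is true for every element of $B$. In particular, for a word $v$ in $\Gamma$,
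\begin{equation}\label{eq:short}
v\sigma\in B\quad\Longrightarrow\quad|v|=k+1 .
\end{equation}

We define a linear functional $\mu$ on the paths from $\vin$ to $\vout$. For $w\in B$ we put
\[\mu[w]=2^{\tau(w)},\qquad\mu[\overline w]=1 ,\]
and for all other configurations we put $\mu[w]=\mu[\overline w]=0$. For a word $v$ in $\Gamma$ we put
\[\mu[v\gamma]=\sum_{n\geq0}\mu[v1^n\sigma].\]
On all remaining paths $\mu$ is zero. Then $\mu$ has finite support, so it extends continuously to series.

We evaluate $\mu$ on the values of instances. Each word in a relation has exactly one letter outside $\Gamma$. If $p$ or $p'$ also contains such a letter, then $\mu$ vanishes on every term of $p\,r_j\,p'$. Otherwise we have the following possibilities.
\begin{itemize}
\item[--] For (R1) and (R2), the value is $[w]-2[w^+]$ or $[\overline w]-[\overline{w^+}]$. Since $w$ has a successor, $w\neq\omega$. So $w\in B$ if and only if $w^+\in B$, and then $\tau(w)=\tau(w^+)+1$. Hence $\mu$ vanishes.
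\item[--] For (R3), the value is $[w]-[\overline w]$ with $w$ in the halting state. Such a $w$ lies in $B$ only if $w=\omega$, and $\tau(\omega)=0$. Hence $\mu$ vanishes.
\item[--] For (R5), the value is $[v\gamma]-[v1\gamma]-[v\sigma]$, and $\mu$ vanishes by definition.
\item[--] For (R4), the value is $[v\overline\sigma]$. Here $\mu$ equals $1$ if $v\sigma\in B$, and $0$ otherwise.
\end{itemize}
On the other hand, \eqref{eq:short} gives $\mu(G)=\sum_n\mu[w_n]=\mu[w_k]=2^T$.

Write $\kappa_v$ for the coefficient of the instance of (R4) with value $[v\overline\sigma]$. Applying $\mu$ to the expansion we obtain
\[2^T=\sum_{v:\ v\sigma\in B}\kappa_v .\]
By \eqref{eq:short}, the sum has at most $|\Gamma|^{k+1}$ terms, and each of these instances has length $k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The potentials \eqref{eq:WW} are right equivalent, by Lemma~\ref{lem:exists} and Proposition~\ref{prop:reduction}(1). Suppose that some right equivalence between them is computably bounded. By Proposition~\ref{prop:reduction}(2) and Lemma~\ref{lem:lower}, there is a computable function $\beta$ such that
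\[2^T\leq|\Gamma|^{k+1}\beta(k+2)\]
whenever the machine halts on $w_k$ after $T$ steps. We could then decide whether it halts on $w_k$ by running it for $|\Gamma|^{k+1}\beta(k+2)$ steps. This contradicts (M3).
\end{proof}

\section{Examples and Applications}\label{sec:app}

\subsection{Moduli and small divisors}

\'Ecalle \cite{Eca} and Voronin \cite{Vor} classified the convergent germs $f\neq\id$ with $f'(0)=1$. It follows from their classification that the formal conjugacy class of such a germ contains uncountably many classes of convergent germs under convergent conjugacy. Theorem~\ref{thm:dynamics} then gives the following.

\begin{cor}
The analytic potentials that are right equivalent to $W_1$ fall into uncountably many classes under analytic right equivalence.
\end{cor}

\begin{ex}
Let $\lambda=e^{2\pi i\theta}$ with $\theta$ real and irrational, and let $q_n$ be the denominators of the convergents of $\theta$. The germ $\lambda x+x^2$ is formally conjugate to $\lambda x$. By the theorems of Brjuno and Yoccoz \cite{Yoc}, there is a convergent conjugacy if and only if $\sum_n q_n^{-1}\log q_{n+1}<\infty$. Hence the potentials
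\[(yx-\lambda xy-x^2y)^2\qquad\text{and}\qquad(yx-\lambda xy)^2\]
are always right equivalent, and they are analytically right equivalent exactly when this sum is finite.
\end{ex}

\subsection{Cyclic $A_\infty$-algebras}

A potential $W\in\m^3$ on the two-loop quiver determines a minimal cyclic $A_\infty$-algebra $E_W$ of Calabi--Yau dimension three, and right equivalent potentials determine isomorphic cyclic algebras \cite[Section 8.1]{KS}. The graded pieces $E^0,\ldots,E^3$ have dimensions $1,2,2,1$. The operation $m_n:(E^1)^{\otimes n}\to E^2$ is dual to the part of length $n$ of the cyclic derivatives of $W$. We call an $A_\infty$-morphism $F$ \emph{convergent} if the operator norms of its components $F_n$ grow at most exponentially.

\begin{cor}
There are two six-dimensional minimal cyclic $A_\infty$-algebras, each with finitely many nonzero operations, which are cyclically isomorphic but admit no convergent $A_\infty$-isomorphism, cyclic or not.
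\end{cor}

\begin{proof}
Take $E_{W_1}$ and $E_{W_2}$. Let $F:E_{W_2}\to E_{W_1}$ be an $A_\infty$-isomorphism. The duals of the maps $F_n:(E^1)^{\otimes n}\to E^1$ define an automorphism $\varphi$ of $\Cxy$, which is analytic if $F$ is convergent. The $A_\infty$-equations for $F$, on inputs of degree one, give $\varphi(J(W_1))\subset J(W_2)$. Those for $F^{-1}$ give the opposite inclusion. By Proposition~\ref{prop:pair}, $\varphi$ is not analytic, and by Lemma~\ref{lem:group} neither is $\varphi^{-1}$. So neither $F$ nor $F^{-1}$ is convergent.
\end{proof}

\subsection{Other quivers}\label{sec:rest}

Theorem~\ref{thm:main} applies to every quiver with a double arrow lying on an oriented cycle. This includes the Markov quiver and the quivers of the conifold and of local $\mathbb{P}^2$.

At the other extreme, suppose that the simple oriented cycles of $Q$ are pairwise disjoint. Then a potential is a sum of series in one variable, one for each cycle, and the orders of these series are invariants of right equivalence. A convergent series $x^nU(x)$ with $U(0)\neq0$ can be brought to the form $x^n$ by multiplying one arrow of the cycle by a convergent unit. So the question of the introduction has a positive answer for these quivers.

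Our results do not decide the question for all the remaining quivers. The simplest undecided case without loops or $2$-cycles includes two oriented triangles with one common vertex.

\end{document}
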